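\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumerate,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{aprop}{Proposition}
\renewcommand{\theaprop}{A\arabic{aprop}}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Necessary and Sufficient Conditions for Stable Synchronisation under Noise with Memory}
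\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Newman characterised stable synchronisation for random dynamical systems with a compact phase space and memoryless noise. We give a characterisation for every stationary ergodic noise, on any complete separable metric space in which some trajectory is tight. Memory enters only through a $\sigma$-algebra that records which future events the past rules out. When this $\sigma$-algebra is trivial, Newman's three conditions remain correct as they stand, together with tightness if the space is not compact. We show that it is trivial for fractional Brownian motion, and that for Gaussian and Markov sequences no smaller $\sigma$-algebra will do. As an application, the gradient flow of a Morse potential on $\R^m$ that is uniformly convex at infinity, with polynomially bounded Hessian, is synchronised by all sufficiently weak fractional noise, almost surely and uniformly on bounded sets.
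\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Review}

This Introduction explains what stable synchronisation means when the noise has memory, and states our result. It then reviews earlier work and ends by comparing our theorem, and its proof, with the theorem of Newman that it extends.

Section~1 sets up the noise, its memory and the invariant sets that we use. Section~2 shows how a positive conditional probability of stable synchronisation can be raised to probability one. The main result is proved in Section~3, where we also examine its sharpness. Section~4 treats equations driven by fractional Brownian motion. The memory of a Gaussian noise is computed in the Appendix.

\subsection{Noise with Memory and Our Result}

\subsubsection{Stable synchronisation}

A random dynamical system (RDS) describes many copies of one process, all exposed to the same noise. We ask whether the copies approach one another, and whether this survives small errors in their initial states. Since the copies may already have been running before time $0$, we let their initial states depend on the past of the noise. Such initial states are called \emph{adapted}.

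\begin{defn}
An RDS is \emph{stably synchronising} if, for any two adapted initial states, there is almost surely an open set containing both whose image has diameter tending to $0$ as time tends to infinity.
\end{defn}

For memoryless noise on a compact space this is the notion studied in [New18]. Theorem~3.2.1 of that paper says that it holds exactly when there is a smallest non-empty closed deterministic invariant set $K$, any two points of $K$ can be brought closer together, and $K$ admits asymptotically stable trajectories. The first two conditions are matters of controllability. The third is local, and is what a negative top Lyapunov exponent usually provides.

\subsubsection{What the past can rule out}

For noise with memory this criterion is false. It fails even for a $1$-dependent sequence in which every finite word has positive conditional probability given the whole past (Remark~\ref{r:mix}). On the other hand, we will see that it holds for fractional Gaussian noise, whose correlations need not be summable. So the rate at which the noise forgets its past is not what matters.

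What matters is whether the past can make a future event \emph{impossible}. Let $\F_0$ and $\F^+$ be the past and the future of the noise. We define its \emph{memory} to be
\[ \M \ := \ \sigma\big(\,\{\PP(B|\F_0)>0\} \, : \, B\in\F^+\big). \]
This is trivial exactly when every past event of positive probability meets every future event of positive probability in a non-null set. Such a property is known as qualitative independence (cf.~[Ren70]).

\subsubsection{Our main result}

Call a trajectory \emph{tight} if the time averages of its laws form a tight family. On a compact space every trajectory is tight. In the following statement, an ``invariant set'' is a non-empty closed forward-invariant random set that is measurable with respect to $\M$.

\begin{theo}
Consider an RDS on a complete separable metric space, driven by any stationary ergodic noise, and having at least one tight adapted trajectory. It is stably synchronising if and only if
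\begin{enumerate}[\indent (i)]
\item[(0)] every adapted trajectory is tight;
\item there is a smallest invariant set $K$;
\item every invariant set of the two-point motion contained in $K\times K$ meets the diagonal;
\item with positive probability, $K$ contains an asymptotically stable point.
\end{enumerate}
\end{theo}

This is the case $\G=\M$ of Theorem~\ref{t:main}. When $\M$ is trivial, all the sets involved are deterministic. For Markov noise they are functions of the present state of the noise. For Gaussian noise, $\M$ is generated by the intersection of the linear past with the linear future, and this intersection is zero for fractional Brownian motion of every Hurst index.

For Gaussian and Markov sequences the theorem is optimal: a sub-$\sigma$-algebra of the past can take the place of $\M$, for all systems, if and only if it contains $\M$ (Theorem~\ref{t:sharp}). For a general noise in discrete time we show that such a $\sigma$-algebra must contain $\F_0\cap\F^+$, and that this is not always enough. We do not determine exactly which $\sigma$-algebras will do in that generality.

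\subsection{A Review of Criteria for Synchronisation}

\subsubsection{Memoryless noise}

Le~Jan [LeJan87] showed that local stability leads to finitely many clusters of trajectories. Baxendale [Bax91] reduced these to one for non-degenerate stochastic flows on compact manifolds, using a two-point condition from [BS88]. Newman [New18] then found the necessary and sufficient conditions recalled above. For independent random maps, related criteria based on local contraction and proximality, with rates and limit laws, appear in [Mal17], [GS23] and [BM24].

On non-compact spaces, [New20] characterises stable synchronisation of \emph{almost all} initial states with respect to an ergodic stationary measure. Flandoli, Gess and Scheutzow [FGS17a] give conditions for a weak attractor, or a weak point attractor, to be a single point. Both papers assume that past and future are independent.

\subsubsection{Noise with memory}

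The results that we know of concern particular classes of systems, such as Markovian products with a splitting property [DM17] and order-preserving systems [FGS17b]. The latter include scalar equations with fractional noise. Initial states that depend on the past are standard in the ergodic theory of such equations [Hai05].

For $dY=b(Y)\,dt+\sigma\,dB^H$ in higher dimensions, Blessing Neam\c{t}u and Ghani Varzaneh prove, for suitable dissipative drifts and \emph{large} $\sigma$, that the top Lyapunov exponent is negative [BG25] and that the invariant random measure is a Dirac mass [BG26]. For drifts that are contracting at infinity, our Theorem~\ref{t:fbm} shows that for \emph{every} $\sigma>0$, local stability is equivalent to almost sure contraction of all bounded sets. Theorem~\ref{t:small} verifies local stability for Morse potentials and \emph{small} $\sigma$. For Brownian motion, small-noise results of this kind go back to [MS88] and [Tea08]; see also [FGS17a].

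\subsection{Comparison of Newman's result with our result}

For memoryless noise on a compact space our theorem reduces to Newman's. The principal gain is the removal of independence. The removal of compactness alone is closer to existing work, although in contrast to [New20] we obtain every pair of initial states.

From [New18] we take the form of conditions (i)--(iii), and the observation that the points with no chance of being stable form a closed invariant set. The proof there continues by showing that trajectories return to an almost surely stable point, where the noise starts afresh. With memory there is no fresh start, and we proceed differently.

Let $C$ be the set of pairs that have no chance, \emph{given the past}, of synchronising stably. The conditional probabilities may depend on the whole past, but their zero set $C$ is $\M$-measurable. It is also invariant. L\'evy's zero--one law and tightness show that any invariant set of pairs that avoids $C$ synchronises almost surely. We then use (i)--(iii) to exclude $C$ from the diagonal, from $K\times K$, from $X\times K$, and finally from $X\times X$.

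\section{Random Dynamical Systems with Memory}

Time runs over $\T=\{0,1,2,\ldots\}$ or $\T=[0,\infty)$, and $n$ always denotes an integer. The phase space $(X,d)$ is complete and separable. We give $X^2$ the maximum metric, also written $d$, and denote its diagonal by $\Delta$. The probability space $(\Omega,\F,\PP)$ is complete, and all sub-$\sigma$-algebras are taken to contain its null sets.

\subsection{Basic definitions}

\begin{defi}
A \emph{noise} consists of an ergodic semigroup $(\theta^t)_{t\in\T}$ of measure-preserving maps of $\Omega$, a filtration $(\F_t)_{t\in\T}$ generating $\F$, and a $\sigma$-algebra $\F^+\subset\F$ with $\theta^{-t}\F^+\subset\F^+$, such that
\begin{equation}\label{e:stat}
\PP(\theta^{-t}B\,|\,\F_t) \ = \ \PP(B\,|\,\F_0)\circ\theta^t \qquad (B\in\F^+,\ t\in\T).
\end{equation}
Ergodicity means that an event $E$ with $\theta^{-t}E=E$ a.s.\ for each $t$ has probability $0$ or $1$. The noise is \emph{two-sided} if each $\theta^t$ is measurably invertible and $\F_t=\theta^{-t}\F_0$.
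\end{defi}

In the two-sided case \eqref{e:stat} is automatic. Thus every two-sided stationary ergodic process, with its natural past and future, is a noise. The memoryless noise spaces of [New18] are also covered, with $\F=\F^+$ the completion of $\F_\infty$. For them $\F_0$ is trivial and both sides of \eqref{e:stat} equal $\PP(B)$.

\begin{defi}\label{d:rds}
An \emph{RDS} is a family of continuous maps $\varphi(t,\omega):X\to X$ such that
\begin{enumerate}[\indent (a)]
\item $\varphi(0,\omega)=\mathrm{id}$ and $\varphi(s+t,\omega)=\varphi(t,\theta^s\omega)\circ\varphi(s,\omega)$;
\item $\omega\mapsto\varphi(t,\omega)x$ is $(\F_t\cap\F^+)$-measurable for all $t$ and $x$;
\item $t\mapsto\varphi(t,\omega)x$ is right-continuous for all $\omega$ and $x$.
\end{enumerate}
Acting on both coordinates gives an RDS on $X^2$, the \emph{two-point motion}, which we also write $\varphi$. An \emph{adapted point} is an $\F_0$-measurable map $x:\Omega\to X$. Its trajectory is $x_t(\omega):=\varphi(t,\omega)x(\omega)$.
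\end{defi}

\begin{defi}
For $B\in\F^+$ put $B^\sharp:=\{\PP(B|\F_0)>0\}$. The \emph{memory} of the noise is $\M:=\sigma(B^\sharp:B\in\F^+)$.
\end{defi}

\begin{lemma}\label{l:sharp}
Let $B\in\F^+$. Then $B\subset B^\sharp$ a.s. If $A\in\F_t$ and $A\cap\theta^{-t}B$ is null, then $A\cap\theta^{-t}B^\sharp$ is null.
\end{lemma}

\begin{proof}
Integrating $\PP(B|\F_0)$ over $\Omega\setminus B^\sharp$ gives $\PP(B\setminus B^\sharp)=0$. For the second statement, integrate \eqref{e:stat} over $A$.
\end{proof}

So $B^\sharp$ is, up to null sets, the smallest event of $\F_0$ containing $B$. In particular,
\begin{equation}\label{e:sand}
\F_0\cap\F^+ \ \subset \ \M \ \subset \ \F_0 .
\end{equation}
We call the noise \emph{Markov} if $\F_0=\sigma(\eta_s:s\le0)$ and $\F^+=\sigma(\eta_s:s\ge0)$ for a stationary Markov process $(\eta_s)$. Then each $B^\sharp$ lies in $\sigma(\eta_0)$, so $\M=\F_0\cap\F^+=\sigma(\eta_0)$. Gaussian noise is defined and treated in the Appendix.

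\subsection{Invariance of sets}

Let $\G\subset\F_0$ be a $\sigma$-algebra.

\begin{defi}
A \emph{$\G$-set} in $X$ (or in $X^2$) is a family of closed sets $D(\omega)$ such that $\{D\cap U\neq\emptyset\}\in\G$ for every open $U$. It is \emph{non-empty} if $D(\omega)\ne\emptyset$ a.s. It is \emph{invariant} if for each $t$ we have $\varphi(t,\omega)D(\omega)\subset D(\theta^t\omega)$ a.s.
\end{defi}

Inclusions between $\G$-sets are meant almost surely. If $\G$ is trivial, each $\G$-set is almost surely constant.

We use the following standard facts, valid because $\G$ is complete [CV77, Chapter~III]. A family of closed sets is a $\G$-set exactly when its graph belongs to $\G\otimes\mathcal B(X)$. The projection to $\Omega$ of any set in $\G\otimes\mathcal B(X)$ belongs to $\G$, and the set has a $\G$-measurable selection over that projection.

It follows that countable intersections and finite products of invariant $\G$-sets are invariant $\G$-sets. By continuity of $\varphi$, so is the closure of a coordinate projection of an invariant $\G$-set in $X^2$.

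\begin{lemma}\label{l:01}
An invariant $\G$-set is either almost surely empty or almost surely non-empty.
\end{lemma}

\begin{proof}
The event $E=\{D\ne\emptyset\}$ is a.s.\ contained in $\theta^{-t}E$, which has the same probability. Now apply ergodicity.
\end{proof}

\subsection{Tightness and invariant measures}

\begin{defi}
An adapted point $x$ is \emph{tight} if the probability measures $\frac1N\sum_{n=0}^{N-1}\PP(x_n\in\cdot\,)$, $N\geq1$, form a tight family.
\end{defi}

The next lemma is our substitute for compactness. It is used in both directions of the main theorem.

\begin{lemma}\label{l:zero}
Let $z$ be a pair of tight adapted points. Let $\psi:\Omega\times X^2\to[0,\infty)$ be measurable, and lower semicontinuous in its second variable. If $\psi(\theta^n\omega,z_n(\omega))\to0$ with positive probability, then $\psi(\omega,\cdot)$ has a zero with positive probability.
\end{lemma}

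\begin{proof}
Suppose that almost surely there is no zero, and let $\varepsilon>0$. Choose a non-empty compact $L\subset X^2$ with $\frac1N\sum_{n<N}\PP(z_n\notin L)\le\varepsilon$ for all $N$. The function $m(\omega):=\min_L\psi(\omega,\cdot)$ is almost surely positive, and is measurable by the projection theorem. Choose $\delta>0$ with $\PP(m\le\delta)\le\varepsilon$. As $\theta^n$ preserves $\PP$,
\[ \frac1N\sum_{n<N}\PP\big(\psi(\theta^n\omega,z_n(\omega))\le\delta\big) \ \le \ 2\varepsilon . \]
By Fatou's lemma, the probability that $\psi(\theta^n\omega,z_n(\omega))\to0$ is at most $2\varepsilon$. Hence it is zero.
\end{proof}

We also record the usual Krylov--Bogolyubov construction, which is not needed for the main theorem itself. Put $\Theta(\omega,x):=(\theta^1\omega,\varphi(1,\omega)x)$.

\begin{lemma}\label{l:kb}
If the noise is two-sided and some adapted point $x$ is tight, then there is a $\Theta$-invariant probability measure $\mu=\mu_\omega(dx)\,\PP(d\omega)$ with $\omega\mapsto\mu_\omega$ being $\F_0$-measurable.
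\end{lemma}

\begin{proof}
Let $\mu^N$ be the average over $n<N$ of the laws of $\Theta^n(\omega,x(\omega))$. These measures have first marginal $\PP$ and tight second marginals. By Prokhorov's theorem for random measures [Cra02, Chapter~4], they have a cluster point $\mu$, with first marginal $\PP$, for the topology defined by bounded test functions $g(\omega,x)$ that are measurable in $\omega$ and continuous in $x$. For such $g$, the function $g\circ\Theta$ is of the same kind and $\int(g\circ\Theta-g)\,d\mu^N\to0$. So $\mu$ is invariant.

Each $x_n\circ\theta^{-n}$ is $\F_0$-measurable. Thus $\int k(\omega)f(x)\,d\mu^N=0$ whenever $f$ is bounded and continuous and $k$ is bounded with $\EE[k|\F_0]=0$. This passes to $\mu$, and gives the measurability.
\end{proof}

\section{Synchronisation and Stability}

\subsection{Stable synchronisation}

\begin{defi}
A set $A\subset X$ \emph{contracts} under $\omega$ if $\diam\varphi(t,\omega)A\to0$ as $t\to\infty$. A point is \emph{asymptotically stable} under $\omega$ if it has a neighbourhood that contracts. Let $O(\omega)$ be the set of pairs $(x,y)$ such that some open set containing both $x$ and $y$ contracts under $\omega$. We call $\varphi$ \emph{stably synchronising} if every adapted pair $z$ satisfies $z(\omega)\in O(\omega)$ a.s.
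\end{defi}

Thus $(x,y)\in O(\omega)$ exactly when $x$ and $y$ are both asymptotically stable and their trajectories mutually converge. In the setting of [New18] we recover Definition~2.3.1 of that paper.

Fix a countable base $\UU$ of non-empty open subsets of $X$, and let $\VV:=\{U\times U':U,U'\in\UU\}$. Let $E_U$ be the event that $U$ contracts. For $V=U\times U'\in\VV$, let $E_V$ be the event that $U\cup U'$ contracts. These events lie in $\F^+$, since contraction can be tested at rational times on a countable dense subset. We have
\[ O(\omega) \ = \ \bigcup\,\{V\in\VV:\omega\in E_V\}. \]

\begin{defi}
A $\G$-set $K$ in $X$ \emph{admits stable trajectories} if, with positive probability, $K(\omega)$ contains a point that is asymptotically stable under $\omega$. Equivalently, $\PP(\{K\cap U\ne\emptyset\}\cap E_U)>0$ for some $U\in\UU$.
\end{defi}

\subsection{Potential stability given the past}

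Fix versions of the conditional probabilities, and define
\[ p(\omega,z) \ := \ \sup_{V\in\VV}\one_V(z)\,\PP(E_V|\F_0)(\omega), \qquad C(\omega) \ := \ \{z\in X^2:p(\omega,z)=0\}. \]
The function $p$ is measurable, and lower semicontinuous in $z$. Almost surely, $C$ is symmetric under exchange of coordinates.

\begin{prop}\label{p:C}
$C$ is an invariant $\M$-set, and $C\cap O=\emptyset$ almost surely.
\end{prop}

\begin{proof}
The complement of $C(\omega)$ is $\bigcup\{V\in\VV:\omega\in E_V^\sharp\}$. So $C$ is an $\M$-set. It avoids $O$ because $E_V\subset E_V^\sharp$ a.s.

Fix $t$. For $V,V'\in\VV$, the event $A:=\{\omega:\varphi(t,\omega)V\subset V'\}$ lies in $\F_t$ by the projection theorem. The cocycle property gives $A\cap\theta^{-t}E_{V'}\subset E_V$. Hence $A\setminus E_V^\sharp$ meets $\theta^{-t}E_{V'}$ in a null set, and Lemma~\ref{l:sharp} yields
\[ A\cap\theta^{-t}E_{V'}^\sharp \ \subset \ E_V^\sharp \quad\text{a.s.} \]
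Take $\omega$ outside the exceptional sets for all $V$ and $V'$, and suppose that $\varphi(t,\omega)z\notin C(\theta^t\omega)$. Then $\varphi(t,\omega)z$ lies in some $V'$ with $\theta^t\omega\in E_{V'}^\sharp$. By continuity, $z$ lies in some $V$ with $\varphi(t,\omega)V\subset V'$. So $\omega\in E_V^\sharp$, and $z\notin C(\omega)$.
\end{proof}

\begin{prop}\label{p:key}
Suppose that every adapted point is tight. Let $D$ be an invariant $\F_0$-set in $X^2$ with $D\cap C=\emptyset$ a.s. Then any adapted pair lying almost surely in $D$ lies almost surely in $O$.
\end{prop}

\begin{proof}
Let $z$ be such a pair, and let $S:=\{\omega:z(\omega)\in O(\omega)\}$. For $V\in\VV$, continuity of $\varphi(n,\omega)$ gives $\{z_n\in V\}\cap\theta^{-n}E_V\subset S$. So by \eqref{e:stat},
\[ \PP(S|\F_n)(\omega) \ \ge \ p(\theta^n\omega,z_n(\omega)) \quad\text{a.s.} \]
By L\'evy's zero--one law, the left side tends to $0$ almost everywhere outside $S$. Put $\psi(\omega,w):=p(\omega,w)+d(w,D(\omega))$. Since $D$ is invariant, $\psi(\theta^n\omega,z_n(\omega))\to0$ almost everywhere outside $S$. But the zero set of $\psi(\omega,\cdot)$ is $C(\omega)\cap D(\omega)$, which is almost surely empty. Lemma~\ref{l:zero} gives $\PP(S)=1$.
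\end{proof}

\section{Necessary and Sufficient Conditions for Stable Synchronisation}

\subsection{Two-point contractibility}

We use the formulation of [BS88] and [Bax91], with $\G$-sets in place of deterministic sets.

\begin{defi}
Let $K$ be an invariant $\G$-set in $X$. We say that $\varphi$ is \emph{two-point contractible on $K$} (relative to $\G$) if every non-empty invariant $\G$-set $D\subset K\times K$ almost surely meets $\Delta$.
\end{defi}

\begin{rmk}\label{r:contr}
Suppose that $\G$ is trivial. The condition holds if each pair in $K\times K$ has a positive probability of reaching each neighbourhood of $\Delta$, since a pair in $D$ cannot reach $X^2\setminus D$. If $K$ is compact, it is enough that any two distinct points of $K$ have a positive probability of being brought strictly closer together. To see this, consider a pair in $D$ whose two points are at the least distance.
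\end{rmk}

\subsection{Main result}

\begin{thm}\label{t:main}
Let $\G$ be any $\sigma$-algebra with $\M\subset\G\subset\F_0$, and suppose that some adapted point is tight. Then $\varphi$ is stably synchronising if and only if
\begin{enumerate}[\indent (i)]
\item[(0)] every adapted point is tight;
\item there is a smallest non-empty invariant $\G$-set $K$ in $X$;
\item $\varphi$ is two-point contractible on $K$;
\item $K$ admits stable trajectories.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Sufficiency.} By Proposition~\ref{p:key} with $D=X^2$, it is enough to show that $C$ is almost surely empty. By Proposition~\ref{p:C}, $C$ is an invariant $\G$-set. Using (iii), fix $U\in\UU$ such that $\PP(A\cap E_U)>0$, where $A:=\{K\cap U\ne\emptyset\}\in\G$.

The set $\{x:(x,x)\in C\}$ is an invariant $\G$-set. It cannot contain $K$, because on $A\cap E_U$ any $k\in K\cap U$ has $(k,k)\in O$. By (i) and Lemma~\ref{l:01}, it is almost surely empty. Thus $C$ avoids $\Delta$. By (ii) and Lemma~\ref{l:01}, it follows that
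\begin{equation}\label{e:KK}
C\cap(K\times K)=\emptyset\quad\text{a.s.}
\end{equation}
We claim that, for $Y=K$ and for $Y=X$,
\begin{equation}\label{e:step}
C\cap(K\times Y)=\emptyset\ \text{ a.s.}\qquad\Longrightarrow\qquad C\cap(X\times Y)=\emptyset\ \text{ a.s.}
\end{equation}
Suppose that the left side holds and the right side fails. Then $C':=C\cap(X\times Y)$ is a non-empty invariant $\G$-set. By (i), the closure of its first projection contains $K$. So almost everywhere on $A$, the set $C'$ meets $U\times X$. We may therefore select adapted points $x,y,k$ such that almost surely
\[ (x,y)\in C',\qquad k\in K,\qquad\text{and}\qquad x,k\in U\ \text{ on }A. \]
Apply Proposition~\ref{p:key} with $D=K\times Y$ to the pair $(k,y)$. Almost surely, some open set $W$ containing $k$ and $y$ contracts. On $A\cap E_U$ the sets $U$ and $W$ both contract and share the point $k$, so $U\cup W$ contracts. Hence $(x,y)\in O\cap C$ with positive probability. This contradicts Proposition~\ref{p:C}, and proves \eqref{e:step}.

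By \eqref{e:KK} and \eqref{e:step} with $Y=K$, the set $C$ avoids $X\times K$. By symmetry it avoids $K\times X$. By \eqref{e:step} with $Y=X$, it is empty.

\medskip
\emph{Necessity.} Suppose that $\varphi$ is stably synchronising. For any two adapted points, $d(x_n,y_n)\to0$ a.s., so the Prokhorov distance between their averaged laws tends to $0$. By Prokhorov's theorem, if one of them is tight then so is the other. This gives (0).

Consider the family of all non-empty invariant $\G$-sets $D$ in $X$; it includes $X$. For each $U\in\UU$, the essential union of the events $\{D\cap U=\emptyset\}$ is attained by a countable subfamily. List the members of all these subfamilies as $D_1,D_2,\ldots$, and put $K:=\bigcap_jD_j$. This is an invariant $\G$-set. For any $D$ in the family, almost surely each $U\in\UU$ that misses $D$ misses some $D_j$. Hence $K\subset D$.

To see that $K$ is non-empty, define
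\[ \psi(\omega,(u,v)) \ := \ \sum_j2^{-j}\min\{1,d(u,D_j(\omega))\}, \]
and fix $x\in X$. The trajectory of $x$ is almost surely asymptotic to that of a $\G$-measurable selection of $D_j$, for every $j$. So $\psi(\theta^n\omega,(x_n,x_n))\to0$ a.s. By Lemmas~\ref{l:zero} and~\ref{l:01}, $K$ is non-empty. This gives (i).

Now let $D\subset K\times K$ be a non-empty invariant $\G$-set, and let $z$ be a $\G$-measurable selection of it. The function $\psi(\omega,(u,v)):=d(u,v)+d((u,v),D(\omega))$ satisfies $\psi(\theta^n\omega,z_n)\to0$ a.s. The same two lemmas show that $D\cap\Delta$ is non-empty. This gives (ii). Finally, a $\G$-measurable selection of $K$ is almost surely asymptotically stable, which gives (iii).
\end{proof}

\begin{cor}\label{c:verb}
Suppose that $X$ is compact and $\M$ is trivial. The following are equivalent:
\begin{enumerate}[\indent (a)]
\item $\varphi$ is stably synchronising;
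\item every deterministic pair lies almost surely in $O$;
\item there is a smallest non-empty closed deterministic invariant set, any two distinct points of it have a positive probability of being brought closer together, and it admits stable trajectories.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\G$ trivial. The proof of the necessity of (i)--(iii) used only $\G$-measurable points, so (b) implies (c). Remark~\ref{r:contr} and Theorem~\ref{t:main} show that (c) implies (a). Clearly (a) implies (b).
\end{proof}

The next corollary is the counterpart of the uniqueness of the stationary measure in [New18].

\begin{cor}\label{c:fix}
Suppose that the noise is two-sided and that the conditions of Theorem~\ref{t:main} hold. Then there is an almost surely unique adapted point $a$ with $a_t=a\circ\theta^t$ a.s.\ for each $t$. Every adapted trajectory is almost surely asymptotic to that of $a$.
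\end{cor}

\begin{proof}
Take $\mu$ from Lemma~\ref{l:kb}. Since $\theta^1$ is invertible, $\varphi(n,\omega)_*\mu_\omega=\mu_{\theta^n\omega}$ a.s. Write $\mu_\omega$ as the image of Lebesgue measure on $[0,1]$ under $u\mapsto y^u(\omega)$, with $y$ being $(\F_0\otimes\mathcal B([0,1]))$-measurable. Then for every $n$,
\[ \EE\iint\min\{1,d\}\,d\mu_\omega\,d\mu_\omega \ = \ \int_0^1\!\!\int_0^1\EE\min\{1,d(y^u_n,y^v_n)\}\,du\,dv . \]
The right side tends to $0$. So $\mu_\omega=\delta_{a(\omega)}$, where $a$ is adapted and $a_n=a\circ\theta^n$ a.s. If $a'$ also has these properties, then $d(a,a')\circ\theta^n$ has constant law and tends to $0$, so $a'=a$ a.s. For general $t$, apply this to $a':=a_t\circ\theta^{-t}$.
\end{proof}

\subsection{Sharpness}

In this subsection time is discrete. We call a $\sigma$-algebra $\G\subset\F_0$ \emph{adequate} if conditions (i)--(iii), relative to $\G$, imply stable synchronisation for every RDS on a compact space over the given noise. As in Definition~\ref{d:rds}, the time-one map may be any $(\F_1\cap\F^+)$-measurable random continuous map.

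\begin{thm}\label{t:sharp}
Every adequate $\sigma$-algebra contains $\F_0\cap\F^+$. If the noise is Gaussian or Markov, then $\G$ is adequate if and only if $\M\subset\G$.
\end{thm}

\begin{proof}
Suppose that $B\in\F_0\cap\F^+$ and $B\notin\G$. Put $s:=\one_B$. By \eqref{e:stat}, $s\circ\theta^n$ is $(\F_n\cap\F^+)$-measurable. So on the circle $\R\cup\{\infty\}$ we may define an RDS by
\begin{equation}\label{e:aff}
\varphi(n,\omega)x \ = \ s(\theta^n\omega)+2^n\big(x-s(\omega)\big),\qquad \varphi(n,\omega)\infty=\infty .
\end{equation}
Let $D$ be a non-empty invariant $\G$-set. The event $E:=\{D\not\subset\{s\}\}$ is not null, since $s$ is not $\G$-measurable. Also $E\subset\theta^{-1}E$ a.s., so $\PP(E)=1$. Hence $d(\infty,D(\theta^n\omega))\to0$ a.s. These distances all have the same law, so $\infty\in D$ a.s.

Thus (i) holds with $K=\{\infty\}$, and (ii) is immediate. The complement of $[-2,2]$ contracts, so (iii) holds. But outside $B$, which is to say with positive probability, the trajectory of $0$ stays in $\{0,1\}$ and does not approach $\infty$. So $\G$ is not adequate.

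For Markov noise, and for Gaussian noise by Proposition~\ref{a:gauss}, we have $\M=\F_0\cap\F^+$. The second assertion therefore follows from the first and Theorem~\ref{t:main}.
\end{proof}

In particular, Newman's criterion is valid for all systems over a stationary ergodic Gaussian sequence exactly when its past and future have no non-trivial event in common. These are the \emph{completely nondeterministic} sequences, whose spectral densities are characterised in [BJH83].

\begin{rmk}[Mixing and full support are not enough]\label{r:mix}
Let $(s_n)_{n\in\mathbb Z}$ be i.i.d., integrable, and with support $\mathbb Z$. Let the noise be $\xi_n:=s_{n+1}-2s_n$. This sequence is $1$-dependent. Every finite word has positive conditional probability given $(s_n)_{n\le0}$, and hence given $(\xi_n)_{n<0}$. Iterating the maps $x\mapsto2x+\xi_n$ on $\R\cup\{\infty\}$ gives \eqref{e:aff} with $s=s_0$. The smallest deterministic invariant set is $\{\infty\}$, and $\infty$ is almost surely asymptotically stable because $s_n=o(n)$. Yet on $\{s_0=0\}$ the trajectory of $0$ almost surely returns to $0$ infinitely often.
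\end{rmk}

\begin{rmk}[$\F_0\cap\F^+$ is not always adequate]
Let $(\xi_n)$ be the stationary simple random walk on the triangle $\{1,2,3\}$. Put $\F_0=\sigma(\xi_n:n<0)$ and $\F^+=\sigma(\xi_n:n\ge0)$. The indicator of an event in $\F_0\cap\F^+$ is a function of $\xi_{-1}$ and also a function of $\xi_0$, which forces it to be constant. On $X=\{1,2,3,\ast\}$, let $\varphi(1,\omega)x=\ast$ if $x\in\{\xi_0,\ast\}$, and $\varphi(1,\omega)x=\xi_0$ otherwise. Conditions (i)--(iii) hold for trivial $\G$ with $K=\{\ast\}$. But if $\xi_0\ne1$, the trajectory of $1$ never reaches $\ast$.
\end{rmk}

\begin{rmk}[Tightness]
Condition (0) does not follow from the others. A simple random walk on $\{0,1,2,\ldots\}$ with upward drift, absorbed at $0$, satisfies (i)--(iii) and is not synchronising. The existence of one tight point is needed only for necessity, and there it cannot be dropped: the map $x\mapsto\sqrt{x^2+1}$ on $[0,\infty)$ is stably synchronising and has no smallest invariant set.
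\end{rmk}

\section{Example}

Fix $H\in(0,1)$. Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^m$ with $\omega(0)=0$, and let $\PP$ be the law of fractional Brownian motion of index $H$. Put $\theta^t\omega=\omega(t+\cdot)-\omega(t)$, and let $\F_0$ and $\F^+$ be generated by the path at negative and at positive times. The increments are mixing, so this is a two-sided noise. By Proposition~\ref{a:fbm}, its memory is trivial. For $\sigma>0$ we consider
\begin{equation}\label{e:sde}
\varphi(t,\omega)x \ = \ x+\int_0^tb(\varphi(s,\omega)x)\,ds+\sigma\omega(t).
\end{equation}
Throughout this section we assume that $b$ is $C^1$, that $Db$ has at most polynomial growth, and that for some $c,R>0$,
\[ \lambda(x):=\max_{|v|=1}\langle Db(x)v,v\rangle\ \le\ -c\qquad\text{whenever }|x|\ge R. \]
Let $\Lambda\ge0$ be an upper bound for $\lambda$, and put $M:=2R(\Lambda+c)$. A segment has length at most $2R$ inside $B_R(0)$, so
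\[ \langle b(x)-b(y),x-y\rangle \ \le \ \min\big\{\Lambda|x-y|^2,\ -c|x-y|^2+M|x-y|\big\}. \]
Differentiating $|\varphi(t,\omega)x-\sigma\omega(t)|^2$, and using this inequality with $y=\sigma\omega(t)$, gives $|\varphi(t,\omega)x|\le e^{-ct}|x|+\zeta(\omega)$ for $t\in[0,1]$, where
\[ \zeta(\omega):=M+\sup_{[0,1]}|b(\sigma\omega)|+\sigma\sup_{[0,1]}|\omega|. \]
So \eqref{e:sde} defines an RDS, which is jointly continuous in $t$, $x$ and the driving path. All moments of $\zeta$ are finite, and are bounded uniformly for $\sigma\le1$. By iteration,
\begin{equation}\label{e:diss}
|\varphi(n,\omega)x| \ \le \ e^{-cn}|x|+\sum_{k=0}^{n-1}e^{-c(n-1-k)}\zeta(\theta^k\omega).
\end{equation}

\begin{sthm}\label{t:fbm}
For every $H\in(0,1)$ and $\sigma>0$, the following are equivalent:
\begin{enumerate}[\indent (a)]
\item with positive probability, some point of $\R^m$ is asymptotically stable;
\item almost surely, every bounded subset of $\R^m$ contracts.
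\end{enumerate}
In this case there is a unique adapted random fixed point, and almost surely its trajectory attracts every bounded set.
\end{sthm}

\begin{proof}
Clearly (b) implies (a). Assume (a). We first show that for every non-empty compact $A$ and every open ball $U$, there is a time $T$ with
\begin{equation}\label{e:ctrl}
\PP(\varphi(T,\omega)A\subset U)>0 .
\end{equation}
As in [FGS17a], we steer $A$ into the region where $b$ is contracting. Fix $x_0\in A$ and a point $q$ with $|q|>R+e^\Lambda\diam A$. Let $y$ be the path that moves linearly from $x_0$ to $q$ during $[0,1]$, rests until time $T-1$, and then moves linearly to the centre of $U$ at time $T$. It solves \eqref{e:sde} for the driving path $w(t):=\sigma^{-1}\big(y(t)-x_0-\int_0^tb(y(s))\,ds\big)$. For $x\in A$, the distance $|\varphi(t,w)x-y(t)|$ grows at rate at most $\Lambda$ on the two short intervals, and decays at rate at least $c$ in between. So
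\[ |\varphi(T,w)x-y(T)|\ \le\ e^{2\Lambda-c(T-2)}\diam A . \]
For large $T$, the set of paths on $[0,T]$ that carry $A$ into $U$ is therefore non-empty. It is open, and fractional Brownian motion has full support (Proposition~\ref{a:fbm}). This proves \eqref{e:ctrl}.

Now let $\varphi$ act on the space $X$ of non-empty compact subsets of $\R^m$, which is complete and separable in the Hausdorff metric. We apply Theorem~\ref{t:main} with $\G$ trivial. The compact subsets of a closed ball form a compact subset of $X$, so \eqref{e:diss} gives (0). The set $K$ of all singletons is closed and invariant. By \eqref{e:ctrl}, it lies in every non-empty closed invariant set, which gives (i). Applying \eqref{e:ctrl} to two-point sets shows that every non-empty closed invariant subset of $K\times K$ contains $(\{0\},\{0\})$, which gives (ii). By (a), some open ball $U$ contracts with positive probability. Whenever it does, so does the open set $\{A\in X:A\subset U\}$, which gives (iii).

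Thus for each $n$, the Hausdorff distance between the images of $\overline{B_n(0)}$ and $\{0\}$ almost surely tends to $0$. This is (b). The last assertion follows from (b), \eqref{e:diss} and Corollary~\ref{c:fix} on $\R^m$.
\end{proof}

We now verify (a) for weak noise, in a setting where the noiseless system may have any finite number of stable equilibria.

\begin{sthm}\label{t:small}
Suppose in addition that $b=-\nabla V$, where all critical points of $V$ are non-degenerate. For each $H\in(0,1)$ there is $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$, almost surely every bounded set contracts.
\end{sthm}

\begin{proof}
Since $|b(x)|\to\infty$, the critical set $Z$ is compact, and hence finite. Let $\alpha>0$ be the least modulus of an eigenvalue of the symmetric matrices $Db(p)$, $p\in Z$. Call $p$ a \emph{sink} if $Db(p)$ is negative definite. Let $\eta\in(0,\alpha/2]$ be small, as specified in Step~2 in terms of these matrices only. Choose $\delta>0$ so that the balls $B_{2\delta}(p)$, $p\in Z$, are disjoint and $\|Db-Db(p)\|\le\eta$ on $B_{2\delta}(p)$.

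For each $\sigma\le1$ take $\mu$ from Lemma~\ref{l:kb}, and regard $Y_t:=\varphi(t,\omega)x$ as a process under $\mu$. Its law is invariant under integer time shifts. Truncating and letting $n\to\infty$ in \eqref{e:diss} shows that each moment of $Y_0$ is bounded uniformly in $\sigma$.

\medskip
\emph{Step 1: the process is rarely far from $Z$.} Let $G$ be the event that $Y$ stays in a single ball $B_\delta(p)$, $p\in Z$, throughout $[0,1]$. We show that $\mu(G^c)=O(\sigma)$.

Let $\Phi^t$ be the flow of $b$. For $t\le1$ it satisfies $|\Phi^tx|\le e^{-ct}|x|+M+|b(0)|$. Gr\"onwall's inequality, applied to $Y_t-\sigma\omega(t)-\Phi^tY_0$, gives
\[ \sup_{t\le1}|Y_t-\Phi^tY_0| \ \le \ \sigma\sup_{t\le1}|\omega(t)|+e^\Lambda\sup_{t\le1}\big|b(\Phi^tY_0+\sigma\omega(t))-b(\Phi^tY_0)\big| . \]
The right side is at most $\sigma$ times a fixed polynomial in $|Y_0|$ and $\sup_{[0,1]}|\omega|$. So this supremum and $|V(Y_1)-V(\Phi^1Y_0)|$ both have expectation $O(\sigma)$. As $V(Y_1)$ and $V(Y_0)$ have the same expectation, we obtain $\EE_\mu g(Y_0)=O(\sigma)$, where
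\[ g(x):=V(x)-V(\Phi^1x)=\int_0^1|b(\Phi^tx)|^2\,dt . \]
The function $g$ is continuous and positive off $Z$, and $g(x)\ge|\Phi^1x-x|^2\to\infty$ as $|x|\to\infty$. So it is bounded away from $0$ outside any neighbourhood of $Z$. By Markov's inequality, outside an event of measure $O(\sigma)$ we have both $d(Y_0,Z)<e^{-\Lambda}\delta/2$ and $\sup_{t\le1}|Y_t-\Phi^tY_0|<\delta/2$. These imply $G$, because $|\Phi^tx-p|\le e^{\Lambda t}|x-p|$ for $p\in Z$.

\medskip
\emph{Step 2: unstable critical points are left quickly.} Suppose that $p\in Z$ is not a sink. For $T\ge1$, let $S_T\subset\Omega\times\R^m$ be the event that $Y$ stays in $B_\delta(p)$ throughout $[0,T]$. Let $v$ be a unit eigenvector of $J:=Db(p)$ with positive eigenvalue. Fix a smooth $\chi\ge0$ supported in $(0,1)$ with integral $1$, and put $h(t):=v\int_0^t\chi$. Adding a multiple of $h$ to $\omega$ does not change the past.

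Suppose that $(\omega+rh,x)$ and $(\omega+r'h,x)$ both lie in $S_T$, with $r\ne r'$. Let $u$ be the difference of the two solutions, divided by $\sigma(r-r')$. Then
\[ u(0)=0,\qquad \dot u=J(t)u+\chi(t)v,\qquad \|J(t)-J\|\le\eta\quad\text{on }[0,T]. \]
Put $Q(u):=|\pi_+u|^2-|\pi_-u|^2$, where $\pi_\pm$ are the orthogonal projections onto the positive and negative spectral subspaces of $J$. If $J(t)\equiv J$, then $u(1)=\kappa v$ with $\kappa\ge1$. So by Gr\"onwall's inequality we can choose $\eta$, depending only on $J$, such that always $Q(u(1))\ge\frac12$. On $[1,T]$,
\[ \tfrac{d}{dt}Q(u)\ \ge\ 2(\alpha-\eta)|u|^2\ \ge\ \alpha Q(u). \]
Hence $|u(T)|^2\ge\frac12e^{\alpha(T-1)}$. But the two solutions are within $2\delta$ of each other, so
\[ |r-r'|\ \le\ \ell:=3\delta\sigma^{-1}e^{-\alpha(T-1)/2}. \]

Choose a version of $\mu_\omega$ that is a Borel function of the past of $\omega$, so that $\mu_{\omega+rh}=\mu_\omega$. Let $f(\omega):=\mu_\omega\{x:(\omega,x)\in S_T\}$. By Fubini's theorem, $\int_0^1f(\omega+rh)\,dr\le\ell$ for every $\omega$. So $\EE f(\omega+rh)\le\ell$ for some $r\in[0,1]$. By Proposition~\ref{a:fbm}, $h$ has finite Cameron--Martin norm $\|h\|$. The law of $\omega+rh$ thus has a density $\varrho$ with respect to $\PP$, and $\EE[\varrho^{-1}]=e^{r^2\|h\|^2}$. As $0\le f\le1$, the Cauchy--Schwarz inequality gives
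\[ \mu(S_T)^2=(\EE f)^2\ \le\ \EE[f\varrho]\,\EE[\varrho^{-1}]\ \le\ \ell\,e^{\|h\|^2}. \]
Take $T:=\lceil\sigma^{-1/2}\rceil$. If $Y_0\in B_\delta(p)$ and $\Theta^n(\omega,x)\in G$ for all $0\le n<T$, then $S_T$ occurs. Therefore
\[ \mu(Y_0\in B_\delta(p))\ \le\ \mu(S_T)+T\mu(G^c)\ \longrightarrow\ 0\qquad\text{as }\sigma\to0. \]

\medskip
\emph{Step 3: stability.} Let $G'$ be the event that $Y$ stays in $B_\delta(p)$ throughout $[0,1]$ for some sink $p$. Steps 1 and 2 give $\mu(G')\to1$. Put $\lambda_\delta(x):=\max_{|y-x|\le\delta}\lambda(y)$. Then
\[ \int_0^1\lambda_\delta(Y_t)\,dt\ \le\ -\tfrac\alpha2\one_{G'}+\Lambda(1-\one_{G'}), \]
and the right side has negative expectation for all small $\sigma$. By Birkhoff's theorem, $\int_0^t\lambda_\delta(Y_s)\,ds\to-\infty$ on a set of positive $\mu$-measure. Any other solution $Y'$ driven by the same path satisfies
\[ |Y'_t-Y_t|\le|Y'_0-Y_0|\exp\int_0^t\lambda_\delta(Y_s)\,ds \]
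for as long as it remains within $\delta$ of $Y$. So on that set, a sufficiently small ball about $Y_0$ contracts. Since $\mu$ has first marginal $\PP$, condition (a) of Theorem~\ref{t:fbm} holds.
\end{proof}

The theorem applies, for instance, to $V(x)=\frac14|x|^4-\frac12\langle Ax,x\rangle$ for any symmetric matrix $A$ with distinct non-zero eigenvalues.

\section*{Appendix: The memory of Gaussian noise}

We call a noise \emph{Gaussian} if $\F$ is generated by a separable Hilbert space $\HH$ of centred Gaussian variables, and $\F_0=\sigma(\HH^-)$ and $\F^+=\sigma(\HH^+)$ for closed subspaces $\HH^\pm\subset\HH$.

\begin{aprop}\label{a:gauss}
For a Gaussian noise, $\M=\F_0\cap\F^+=\sigma(\HH^-\cap\HH^+)$.
\end{aprop}

\begin{proof}
By \eqref{e:sand}, it is enough to show that $B^\sharp\in\sigma(\HH^-\cap\HH^+)$ for each $B\in\F^+$. For $h\in\HH$, the Cameron--Martin shift $g\mapsto g+\langle g,h\rangle$, $g\in\HH$, induces an automorphism $\tau_h$ of $\F$ modulo null sets [Jan97, Chapter~14]. It maps $\F_0$ onto itself. If $h\perp\HH^+$, then $\tau_h$ fixes $B$. It then also fixes $B^\sharp$, the smallest event of $\F_0$ containing $B$.

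Let $L$ be the image of $(\HH^+)^\perp$ under orthogonal projection to $\HH^-$. An element of $\HH^-$ is orthogonal to $L$ exactly when it lies in $\HH^+$. So $\HH^-=(\HH^-\cap\HH^+)\oplus\overline L$. Choose an orthonormal basis $(g_i)$ of the first summand. By the Gram--Schmidt process, choose an orthonormal basis $(e_j)$ of the second that lies in $L$.

The indicator of $B^\sharp$ is a function of the independent variables $g_i$ and $e_j$. For each $j$ and each real $r$, there is $h\perp\HH^+$ with projection $re_j$. So the function is almost surely unchanged when $r$ is added to the coordinate $e_j$. By Fubini's theorem, it does not depend on that coordinate. Its Hermite expansion therefore involves no $e_j$, and it is a function of the $g_i$ alone.
\end{proof}

\begin{aprop}\label{a:fbm}
Fractional Brownian motion has trivial memory for every $H\in(0,1)$. Its Cameron--Martin space contains $t\mapsto\int_0^t\chi$ for every smooth compactly supported $\chi:\R\to\R^m$. Its law on $[0,T]$ has full support among continuous paths starting at $0$.
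\end{aprop}

\begin{proof}
The components are independent, so we may take $m=1$. For a step function $u$, the variance of $\int u\,d\omega$ is a constant multiple of $\int|\hat u(\xi)|^2|\xi|^{1-2H}d\xi$. This embeds $\HH$ in $L^2(|\xi|^{1-2H}d\xi)$. Every Schwartz function lies in $L^2(|\xi|^{2H-1}d\xi)$. So by the Cauchy--Schwarz inequality, the elements of $\HH$ may be identified with tempered distributions, and convergence in $\HH$ implies convergence as distributions.

Elements of $\HH^-$ are thus supported in $(-\infty,0]$, and elements of $\HH^+$ in $[0,\infty)$. An element of both is supported at $0$, so its Fourier transform is a polynomial. As $1-2H>-1$, the only polynomial in $L^2(|\xi|^{1-2H}d\xi)$ is zero. Proposition~\ref{a:gauss} now shows that $\M$ is trivial.

The other two assertions are well known. The functional $u\mapsto\int u\chi$ is continuous on $\HH$ by the above, which says that $t\mapsto\int_0^t\chi$ is a Cameron--Martin path. Such paths are uniformly dense on $[0,T]$ among continuous paths starting at $0$, and the support is invariant under translation by them.
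\end{proof}

\end{document}
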